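\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\htop}{h_{\operatorname{top}}}

\title[Short proofs for topological full groups]{Short proofs of amenability and LEF-ness for topological full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{43A07, 37B05, 20E25, 20E26}
\keywords{Topological full groups, Amenability, Distal actions, LEF groups}

\begin{document}

\begin{abstract}
We give a short proof, from first principles, of Ma's theorem that a topologically free distal action of a group $G$ on the Cantor set has amenable topological full group exactly when $G$ is amenable. The proof needs only that the action is faithful. It uses no odometers, and a direct covering argument takes the place of the theorem of Auslander, Glasner and Weiss. We also give short proofs of Ma's two companion results, on zero entropy $\Z^2$-actions and on residually finite actions, the latter without assuming minimality.
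\end{abstract}

\maketitle

\section{Introduction}

Let a discrete group $G$ act by homeomorphisms on the Cantor set $X$, and call the action $\alpha$. A homeomorphism $\varphi$ of $X$ belongs to the \textit{topological full group} $[[\alpha]]$ if it agrees with an element of $G$ on each member of some finite clopen partition of $X$. Equivalently, $\varphi(x)=c_\varphi(x)\cdot x$ for a continuous map $c_\varphi:X\to G$, called an \textit{orbit cocycle}. Juschenko and Monod \cite{J-M} proved that $[[\alpha]]$ is amenable for every minimal $\Z$-action, whereas Elek and Monod \cite{E-M} found a minimal free $\Z^2$-action for which it contains a non-abelian free group.

Cortez and Medynets \cite{C-M} showed that amenability does pass from $G$ to $[[\alpha]]$ when $\alpha$ is minimal, free and equicontinuous. Jiang, Li and Zhang then asked whether distality, or even zero entropy, is enough (see \cite[Question 1.1]{Ma}). Ma answered the distal part affirmatively for topologically free actions \cite[Theorem A]{Ma}. Our main purpose is to give a simpler proof of that theorem, in the following slightly stronger form.

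\begin{mainthm}[Theorem \ref{thm: amenable}]\label{thm: A}
Let $\alpha:G\curvearrowright X$ be a distal action on the Cantor set. Then $[[\alpha]]$ is amenable if and only if the group of homeomorphisms $\alpha(G)$ is amenable. In particular, if $\alpha$ is topologically free, or merely faithful, then $[[\alpha]]$ is amenable if and only if $G$ is.
\end{mainthm}

The proof in \cite{Ma} starts from the theorem of Auslander, Glasner and Weiss \cite[Corollary 1.9]{A-G-W} that distal Cantor actions of finitely generated groups are equicontinuous. It then uses free points to embed a finitely generated subgroup of $[[\alpha]]$ in a product of full groups of minimal systems. These systems are identified with odometers and lifted to free exact odometers, to which \cite{C-M} applies. We use none of these results. Apart from compactness and Zorn's lemma, we need only that amenability is preserved by subgroups, quotients, extensions and directed unions.

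Our proof has three steps. The first is Ellis's classical lemma on the enveloping semigroup \cite{Ellis}, whose standard proof we include. The second produces a finite invariant clopen partition. Its statement is equivalent to the Auslander--Glasner--Weiss theorem. The proofs of that theorem in \cite{A-G-W} and \cite{Dai} go through notions of recurrence defined by cones in the word metric. Closest to ours is the proof of Reid \cite{Reid}, who also works with clopen subsets of $X\times X$, and who constructs an orbit crossing an infinite sequence of shells. We replace these constructions by one increasing open cover, the sets $V_n$ in Lemma \ref{lem: partition}. The third step is to let the full group permute the partition. For odometers this idea is due to Matui \cite[Proposition 2.1]{Matui}, and it appears also in \cite[Proposition 3]{E-M} and \cite[Section 4]{C-M}. We observe that it works on the whole space at once, with no minimality or freeness.

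The other two theorems of \cite{Ma} also have short proofs. The first shows that zero entropy cannot replace distality.

\begin{mainthm}[Theorem \ref{thm: entropy}]\label{thm: B}
Some minimal free $\Z^2$-subshift has zero topological entropy and a topological full group containing a non-abelian free group.
\end{mainthm}

As in \cite[Theorem B]{Ma}, the example is essentially that of Elek and Monod. What we simplify is the entropy estimate.

The second concerns groups that are locally embeddable into finite groups (LEF) in the sense of Vershik and Gordon \cite{V-G}. Grigorchuk and Medynets \cite{G-M} proved that full groups of minimal $\Z$-actions are LEF, and Elek \cite{El} gave a shorter proof. Ma \cite[Theorem C]{Ma} extended this to minimal topologically free actions that are residually finite in the sense of Kerr and Nowak \cite{K-N}.

\begin{mainthm}[Theorem \ref{thm: LEF}]\label{thm: C}
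Every topologically free residually finite action on the Cantor set has an LEF, and hence sofic, topological full group.
\end{mainthm}

We use the same finite models as Ma, but dispense with the invariant measure and the free points. This is why minimality is no longer required.

\subsection*{Outline of the paper:}
Section 2 contains the complete proof of Theorem \ref{thm: A}. Sections 3 and 4 treat Theorems \ref{thm: B} and \ref{thm: C}. The three sections are independent of each other.

\section{Distal actions have amenable full groups}

Fix a compatible metric $d$ on the Cantor set $X$. A group $H$ of homeomorphisms of $X$ is \textit{distal} if $\inf_{h\in H}d(hx,hy)>0$ for all $x\neq y$, and an action $\alpha$ of $G$ is distal if $\alpha(G)$ is. Subgroups of distal groups are distal. We write $E(H)$ for the closure of $H$ in the compact space $X^X$ of all self-maps of $X$, with the topology of pointwise convergence.

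\begin{lem}[Ellis \cite{Ellis}]\label{lem: Ellis}
If $H$ is distal, then for each $p\in E(H)$ there is $q\in E(H)$ with $qp=\id_X$.
\end{lem}

\begin{proof}
On $X^X$, left multiplication by an element of $H$ and right multiplication by an arbitrary element are continuous. Hence $E=E(H)$ is a semigroup, and $Ep$ is a closed subsemigroup. By Zorn's lemma, $Ep$ contains a minimal non-empty closed subsemigroup $M$. Take $u\in M$. Minimality gives $Mu=M$. So the closed subsemigroup $\{v\in M: vu=u\}$ is non-empty, and therefore equals $M$. Thus $u^2=u$. But $u$ is injective, because $d(ux,uy)\geq\inf_{h\in H}d(hx,hy)$. Hence $\id_X=u\in Ep$.
\end{proof}

\begin{lem}\label{lem: partition}
If $H$ is distal and finitely generated, then every finite clopen partition $\CQ$ of $X$ is refined by a finite clopen partition $\CP$ whose members are permuted by $H$.
\end{lem}

\begin{proof}
Let $S$ be a finite symmetric generating set of $H$ containing the identity, and let $E=E(H)$ act diagonally on $X\times X$. Let $D$ be the set of pairs whose coordinates lie in different members of $\CQ$. The sets $S^nD$ are clopen and increase to $HD$.

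Fix $z\in D$. Given $p\in E$, Lemma \ref{lem: Ellis} provides $q\in E$ with $qpz=z\in D$. As $D$ is open and $H$ is dense in $E$, we get $hpz\in D$ for some $h\in H$. So the compact set $Ez$ lies in $HD$, hence in some $S^nD$. In particular $S^{n+1}z\subset S^nD$ for this $n$.

We have shown that $D$ is covered by the sets
\[
V_n=\{z\in X\times X: S^{n+1}z\subset S^nD\}.
\]
They are open because $S$ is finite, and they increase with $n$, as one sees by applying $S$ to both sides of the inclusion. By compactness, $D\subset V_N$ for some $N$. This says that $S^{N+1}D\subset S^ND$. Hence $HD=S^ND$ is closed.

The complement of $HD$ consists of the pairs $(x,y)$ such that $hx$ and $hy$ lie in the same member of $\CQ$ for every $h\in H$. This is an $H$-invariant equivalence relation, and we have just seen that it is open. Its classes are therefore open, so they are finite in number and clopen. They form the partition $\CP$.
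\end{proof}

\begin{thm}\label{thm: amenable}
For a distal action $\alpha:G\curvearrowright X$ on the Cantor set, $[[\alpha]]$ is amenable if and only if $\alpha(G)$ is amenable.
\end{thm}

\begin{proof}
One direction holds because $\alpha(G)\leq[[\alpha]]$. Suppose that $\alpha(G)$ is amenable. It suffices to show that the group $\Gamma$ generated by a finite set $T\subset[[\alpha]]$ is amenable. Choose a finite clopen partition $\CQ$ and a finitely generated subgroup $H\leq\alpha(G)$ such that each $\varphi\in T$ agrees on each member of $\CQ$ with an element of $H$. Let $\CP$ be given by Lemma \ref{lem: partition}.

Each $\varphi\in T$ agrees on each $P\in\CP$ with an element of $H$. Since $H$ permutes $\CP$, a homeomorphism with this property permutes $\CP$, and the property passes to products and inverses. So all elements of $\Gamma$ have it. Let $\Gamma_0$ be the kernel of the action of $\Gamma$ on $\CP$, a normal subgroup of finite index. Restriction to the members of $\CP$ gives an embedding
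\begin{equation}\label{eq: embedding}
\Gamma_0\hookrightarrow\prod_{P\in\CP}\{h|_P: h\in H,\ hP=P\}.
\end{equation}
Each of the finitely many factors is a quotient of a subgroup of $\alpha(G)$, and so is amenable. Hence $\Gamma_0$ is amenable, and so is $\Gamma$.
\end{proof}

An action is \textit{topologically free} if no non-trivial element of $G$ fixes a non-empty open set pointwise. Such an action is faithful, so $\alpha(G)\cong G$. This completes the proof of Theorem \ref{thm: A}.

\begin{rmk}
For a topologically free distal action, the factors in \eqref{eq: embedding} are isomorphic to subgroups of $G$. Every finitely generated subgroup of $[[\alpha]]$ then has a finite-index subgroup that embeds in a finite power of $G$. So the Haagerup property of a countable group $G$ also passes to $[[\alpha]]$. This was noted in \cite{Ma} for minimal free equicontinuous actions.
\end{rmk}

\section{A non-amenable full group with zero entropy}

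We adapt the construction of \cite{E-M}, coloring sites instead of edges. Let $w_0,w_1,\dots$ list, without repetition, the non-empty words in the letters $a,b,c$ in which adjacent letters differ. For $m\in\Z$, let $L(m)$ be the exponent of $2$ in the non-zero integer $3m+1$. Then $\{m:L(m)=i\}$ is a coset of $2^{i+1}\Z$, and $\{m:L(m)\geq k\}$ is a coset of $2^k\Z$.

Define $\sigma\in\{a,b,c,\ast\}^{\Z^2}$ by writing the block $w_{L(m)}\ast$ upwards from the site $(m,0)$ and repeating it periodically along the whole column $\{m\}\times\Z$. Let $X$ be the orbit closure of $\sigma$ under the shift action $\alpha$ given by $(g\cdot x)(u)=x(u+g)$. Note that the restriction of $\sigma$ to the columns with $L(m)<k$ is invariant under the finite-index subgroup
\[
\Lambda_k=2^k\Z\times q_k\Z,\qquad\text{where } q_k=\prod_{i<k}(|w_i|+1).
\]

\begin{thm}\label{thm: entropy}
The action $\alpha:\Z^2\curvearrowright X$ is a minimal free action on a Cantor set, $\htop(X,\Z^2)=0$, and $[[\alpha]]$ contains a non-abelian free group.
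\end{thm}

\begin{proof}
Every finite pattern of $\sigma$ recurs along some $\Lambda_k$. It therefore occurs in all large squares of $\sigma$, and so in every point of $X$. Thus $\alpha$ is minimal.

Suppose that $g=(r,s)$ has a fixed point. Its fixed set is closed and invariant, so $g\cdot\sigma=\sigma$. The word of a column can be read between two consecutive stars, so $L(m+r)=L(m)$ for all $m$. Then every power of $2$ divides $r$, and $r=0$. Now every $|w_i|+1$ divides $s$, and $s=0$. Thus $\alpha$ is free, and $X$, being an infinite minimal subshift, is a Cantor set.

The class of $g$ modulo $\Lambda_k$ determines $g\cdot\sigma$ on the square $[0,n)^2$, except on at most $\lceil n/2^k\rceil$ columns whose positions it also determines. So $X$ has at most
\[
[\Z^2:\Lambda_k]\cdot 4^{\,n\lceil n/2^k\rceil}
\]
patterns on this square. Taking logarithms, dividing by $n^2$ and letting $n\to\infty$ gives $\htop(X,\Z^2)\leq2^{-k}\log4$. As $k$ is arbitrary, the entropy is zero.

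Finally, let $t=\alpha(0,1)$, and put $U_\ell=\{x\in X:x(0,0)=\ell\}$ for $\ell\in\{a,b,c\}$. Vertically adjacent symbols differ, so $U_\ell\cap tU_\ell=\emptyset$. Let $\gamma_\ell\in[[\alpha]]$ be the involution equal to $t$ on $U_\ell$, to $t^{-1}$ on $tU_\ell$, and to the identity elsewhere. Given $w_i=\ell_1\cdots\ell_n$, choose $m$ with $L(m)=i$ and put $x=(m,0)\cdot\sigma$. Then $t^{j-1}x\in U_{\ell_j}$ for $1\leq j\leq n$, so
\[
\gamma_{\ell_n}\cdots\gamma_{\ell_1}x=t^nx\neq x.
\]
Hence $\gamma_a,\gamma_b,\gamma_c$ generate the free product of three groups of order two, which contains a free group of rank two.
\end{proof}

\begin{rmk}
The entropy count uses only that, for each $k$, the coloring is doubly periodic away from one column in every $2^k$. It applies equally to the edge coloring of \cite{E-M} studied in \cite[Section 3]{Ma}.
\end{rmk}

\section{LEF full groups from residually finite actions}

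A group $\Gamma$ is \textit{LEF} if each finite set $T\subset\Gamma$ admits an injective map $\Theta$ into a finite group with $\Theta(\varphi\psi)=\Theta(\varphi)\Theta(\psi)$ whenever $\varphi,\psi,\varphi\psi\in T$. We use the definition of Kerr and Nowak in the same form as \cite{Ma}.

\begin{defn}[{\cite[Section 2]{K-N}}]\label{defn: rf}
An action of $G$ on the Cantor set $X$ is \textit{residually finite} if, given a finite set $F\subset G$ and $\epsilon>0$, one can find a finite $\epsilon$-dense set $Z\subset X$ and an action $\beta$ of $G$ on $Z$ with $d(\beta(g)z,g\cdot z)<\epsilon$ for all $g\in F$ and $z\in Z$.
\end{defn}

\begin{thm}\label{thm: LEF}
If $\alpha:G\curvearrowright X$ is a topologically free residually finite action on the Cantor set, then $[[\alpha]]$ is LEF.
\end{thm}

\begin{proof}
Orbit cocycles are locally constant, so topological freeness makes them unique. Hence $c_{\id}\equiv e_G$ and $c_{\varphi\psi}(x)=c_\varphi(\psi x)c_\psi(x)$ for all $\varphi,\psi\in[[\alpha]]$.

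Let $T\subset[[\alpha]]$ be finite and, without loss of generality, symmetric. Let $F$ be the finite set of values of the cocycles $c_\varphi$ with $\varphi\in T$. Choose $\epsilon>0$ so small that:
\begin{enumerate}
\item[(i)] $c_\varphi(x)=c_\varphi(y)$ whenever $\varphi\in T$ and $d(x,y)<\epsilon$;
\item[(ii)] for any distinct $\varphi,\psi\in T$, the inequality $d(\varphi x,\psi x)>2\epsilon$ holds on some closed ball of radius $\epsilon$.
\end{enumerate}
Take $Z$ and $\beta$ as in Definition \ref{defn: rf}. For $\varphi\in[[\alpha]]$, define $\Theta(\varphi):Z\to Z$ by $\Theta(\varphi)z=\beta(c_\varphi(z))z$. Then
\begin{equation}\label{eq: close}
d(\Theta(\psi)z,\psi z)<\epsilon\qquad\text{for all }\psi\in T\text{ and }z\in Z.
\end{equation}
For $\varphi,\psi\in T$, (i) and \eqref{eq: close} give $c_\varphi(\Theta(\psi)z)=c_\varphi(\psi z)$, and therefore
\[
\Theta(\varphi)\Theta(\psi)z=\beta\big(c_\varphi(\psi z)c_\psi(z)\big)z=\Theta(\varphi\psi)z.
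\]
Taking $\varphi=\psi^{-1}$ shows that $\Theta$ maps $T$ into the symmetric group of $Z$. Since $Z$ meets each ball in (ii), the estimate \eqref{eq: close} shows that $\Theta$ is injective on $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A-G-W} J. Auslander, E. Glasner and B. Weiss, \textit{On recurrence in zero dimensional flows}, Forum Math. \textbf{19} (2007), 107--114.

\bibitem{C-M} M. I. Cortez and K. Medynets, \textit{Orbit equivalence rigidity of equicontinuous systems}, J. Lond. Math. Soc. (2) \textbf{94} (2016), 545--556.

\bibitem{Dai} X. Dai, \textit{On recurrence in zero-dimensional locally compact flow with compactly generated phase group}, arXiv:2207.11852.

\bibitem{El} G. Elek, \textit{Full groups and soficity}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1943--1950.

\bibitem{E-M} G. Elek and N. Monod, \textit{On the topological full group of a minimal Cantor $\mathbf{Z}^2$-system}, Proc. Amer. Math. Soc. \textbf{141} (2013), 3549--3552.

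\bibitem{Ellis} R. Ellis, \textit{Distal transformation groups}, Pacific J. Math. \textbf{8} (1958), 401--405.

\bibitem{G-M} R. Grigorchuk and K. Medynets, \textit{On algebraic properties of topological full groups}, Sb. Math. \textbf{205} (2014), 843--861.

\bibitem{J-M} K. Juschenko and N. Monod, \textit{Cantor systems, piecewise translations and simple amenable groups}, Ann. of Math. (2) \textbf{178} (2013), 775--787.

\bibitem{K-N} D. Kerr and P. W. Nowak, \textit{Residually finite actions and crossed products}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 1585--1614.

\bibitem{Ma} X. Ma, \textit{On amenability and LEF-ness for topological full groups}, arXiv:2209.00580.

\bibitem{Matui} H. Matui, \textit{Some remarks on topological full groups of Cantor minimal systems II}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 1542--1549.

\bibitem{Reid} C. D. Reid, \textit{Equicontinuity, orbit closures and invariant compact open sets for group actions on zero-dimensional spaces}, Groups Geom. Dyn. \textbf{14} (2020), 413--425.

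\bibitem{V-G} A. M. Vershik and E. I. Gordon, \textit{Groups that are locally embeddable in the class of finite groups}, St. Petersburg Math. J. \textbf{9} (1998), 49--67.

\end{thebibliography}

\end{document}
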